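\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\ext}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bc}{\mathbf c}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\begin{document}

\title[Multicomponent transport in random media]{On the homogenization of multicomponent transport in random media}
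\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost sure homogenization of coupled convection-diffusion-reaction systems with a large drift, when the coefficients and the pore space are stationary and ergodic. Neither a stream matrix nor weak disorder is assumed. The main hypothesis is that averages of the total capacity and flux over boxes of length $r^2$ and width $r$, aligned with the mean flow, converge at a rate $r^{-1-\delta}$. The exponent $1$ is optimal. We verify this hypothesis for the Stokes flow through a random packing, and so derive Taylor dispersion in random porous media in every dimension $d\ge2$ and at every P\'eclet number. The same method gives a scalar diffusion limit for the nonlinear Maxwell--Stefan equations with fast reactions, which answers a question of Allaire and Hutridurga.
\end{abstract}

\maketitle

\section{Introduction}

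The convection-dispersion equation is the basic large scale model for solutes in a porous medium. Its derivation from the pore scale is well understood for periodic media \cite{DP,MP,AR}. For $N$ reacting species, Allaire and Hutridurga \cite{AH} factored out a periodic ground state and reduced the problem to a system of the form
\begin{equation}\label{intro}
\rho_\a\Big(\frac x\ve\Big)\partial_tv_\a^\ve+\frac1\ve b_\a\Big(\frac x\ve\Big)\cdot\nabla v_\a^\ve-\div\Big(D_\a\Big(\frac x\ve\Big)\nabla v_\a^\ve\Big)+\frac1{\ve^2}\sum_{\b=1}^N\kappa_{\a\b}\Big(\frac x\ve\Big)(v_\a^\ve-v_\b^\ve)=0 .
\end{equation}
Natural media, however, are disordered. Here we study \eqref{intro} with stationary random coefficients, and we also allow random grains, surface reactions and cross-diffusion. Our main result, Theorem \ref{thm:hom}, is that almost surely
$$
v_\a^\ve(t,x)=v\Big(t,x-\frac{b^*t}\ve\Big)+o(1),
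$$
where $b^*$ is deterministic and $v$ solves a scalar diffusion equation with constant deterministic coefficients. Theorem \ref{thm:porous} shows that the hypotheses hold for the Stokes flow through a random packing. Theorem \ref{thm:ms} proves a scalar diffusion limit for the parabolically scaled Maxwell--Stefan equations with large data. Whether such a limit exists was asked in \cite{AH}, and the answer appears to be new even for periodic media. For periodic cross-diffusion without a large drift, see \cite{JP}.

For a single equation with $\rho=1$ there is a large literature on random incompressible drifts. Almost all of it assumes that the velocity fluctuation is the divergence of a stationary, square integrable stream matrix (the $H_{-1}$ condition). See \cite{Oe,KT,To} for steady flows, and \cite{LOY,FK1,Fe} for time dependent flows, which include a mean flow after a change of frame. Other results need a Markov structure in time \cite{FK2}, or a finite range of dependence together with a ballisticity condition \cite{Sh}. Steady flows in porous media have neither structure, since the pressure creates long range correlations. In the plane they are not expected to have a stationary stream function either: their fluctuations should resemble the curl of the Gaussian free field, which is superdiffusive in the absence of a mean flow \cite{CHT,ABK}. Moreover, a random porosity or retardation factor makes the relative flux $b-\rho b^*$ compressible.

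Perturbative calculations \cite{GA,KB} predict that a mean flow changes the picture. Dispersion should be normal as soon as the correlations decay faster than $|y|^{-1}$, whereas the threshold for the $H_{-1}$ condition is $|y|^{-2}$. (For anomalous behaviour under slower decay and weak disorder, see \cite{KR}.) Theorem \ref{thm:hom} establishes normal dispersion in this whole range, for disorder of any strength.

Let us explain our hypothesis. In time $r^2$ a plume travels a distance of order $r^2$ and spreads over a distance of order $r$. Its displacement by the velocity fluctuations is negligible if their average over the swept box is much smaller than $1/r$. We assume exactly this, with a power gain $r^{-\delta}$. Proposition \ref{prop:sharp} shows that $o(1/r)$ is not enough.

The main new tool is a system of coordinates which follow the total flux up to a divergence, and which stay close to the moving frame. We build them by a finite iteration of an anisotropic version of Bony's paraproduct decomposition \cite{Bo}. They replace the stream matrix at every stage of the proof. We also borrow several known ideas: composition with approximately harmonic coordinates \cite{Ko}, uniqueness of correctors through truncation and sublinearity \cite{Oe,Fe}, and density of the range of the cell operator through a Liouville theorem \cite{KT}. The estimates on the Stokes flow follow the sensitivity and buckling strategy of \cite{JO,DG3}.

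\begin{remark}
We start from the factorized form \eqref{intro}. We do not claim that every random cooperative system can be factorized (see Remark \ref{rem:fact}). We give no rate of convergence, and the mean drift is constant. For varying mean drifts in locally periodic media, see \cite{HHR}.
\end{remark}

The paper is organized as follows. Section \ref{sec:model} states the hypotheses and Section \ref{sec:qa} gives the energy estimate. The coordinates are constructed in Section \ref{sec:lag}. Section \ref{sec:2s} collects averaging and compactness results in the moving frame. The main theorem and its optimality are proved in Section \ref{sec:hom}. Section \ref{sec:ms} treats the Maxwell--Stefan equations and Section \ref{sec:por} treats the Stokes flow.

\section{The model}\label{sec:model}

Let $d\ge2$, and let $(\tau_y)_{y\in\R^d}$ be a measurable, measure preserving, ergodic action on a standard probability space $\Omega$. A field is stationary if $f(y,\omega)=f(0,\tau_y\omega)$. We write $\av f$ for its mean, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $f^\ve(x)=f(x/\ve)$. For a stationary measure $a$ we set $\av a=\E\,a([0,1)^d)$ and $a^\ve(A)=\ve^da(A/\ve)$. Fix $\Lambda\ge1$ and $T>0$.

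The fluid domain $\cF$ is either $\R^d$ or the complement of a stationary family of closed balls, the grains. In the second case we assume that the radii lie in $[1/\Lambda,1]$, that distinct grains are at distance at least $1/\Lambda$, and that every ball of radius $\Lambda$ contains a grain. We put $\cF^\ve=\ve\cF$. The reactions are carried by a measure $\sigma$, which is either Lebesgue measure on $\cF$ or, if there are grains, surface measure on $\partial\cF$.

For $1\le\a\le N$ we consider
\begin{equation}\label{eq}
(\cP^\ve v^\ve)_\a:=\rho_\a^\ve\partial_tv_\a^\ve+\frac1\ve b_\a^\ve\cdot\nabla v_\a^\ve-\sum_\b\div(D_{\a\b}^\ve\nabla v_\b^\ve)+\frac1{\ve^2}\sum_\b\kappa_{\a\b}^\ve(v_\a^\ve-v_\b^\ve)\,\sigma^\ve=0 .
\end{equation}
The coefficients are stationary, and $\rho_\a,b_\a,D_{\a\b}$ vanish on the grains. The equation holds in the sense of distributions on $(0,T)\times\R^d$, so it contains the flux conditions on $\partial\cF^\ve$. We assume that in $\cF$
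\begin{equation}\label{H1}
\Lambda^{-1}\le\rho_\a\le\Lambda,\qquad|D_{\a\b}|\le\Lambda,\qquad\sum_{\a,\b}D_{\a\b}\xi_\b\cdot\xi_\a\ge\Lambda^{-1}\sum_\a|\xi_\a|^2\quad(\xi_\a\in\R^d),
\end{equation}
that $\sigma$-almost everywhere
\begin{equation}\label{H2}
|\kappa_{\a\b}|\le\Lambda,\qquad\sum_{\a,\b}\kappa_{\a\b}(z_\a-z_\b)^2\ge\Lambda^{-1}\sum_{\a,\b}(z_\a-z_\b)^2\quad(z\in\R^N),
\end{equation}
and that
\begin{equation}\label{H3}
\div b_\a=\sum_\b(\kappa_{\a\b}-\kappa_{\b\a})\,\sigma\ \text{ in }\R^d,\qquad\|b_\a\|_{L^\infty(B_1)}\in L^p(\Omega)\ \text{ for all }p<\infty .
\end{equation}
The total capacity, the total flux and the drift are
$$
\rho=\sum_\a\rho_\a,\qquad b=\sum_\a b_\a,\qquad b^*=\av b/\bar\rho,\quad\text{where }\bar\rho=\av\rho .
$$
Note that $\div b=0$. If $b^*\ne0$, we take the first axis along $b^*$, write $y=(y_1,y')$, and set $\zeta_r(y)=r^{-d-1}\zeta(y_1/r^2,y'/r)$. If $b^*=0$, we set $\zeta_r(y)=r^{-d}\zeta(y/r)$. Our last hypothesis is that, for some $\zeta\in C_c^\infty(\R^d)$ of integral one and some $\delta\in(0,1)$,
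\begin{equation}\label{H4}
\|\zeta_r*\rho-\bar\rho\|_p+\|\zeta_r*b-\av b\|_p\le C_p\,r^{-1-\delta}\qquad(r\ge1,\ p<\infty).
\end{equation}
No quantitative ergodicity is required of the other coefficients.

\begin{remark}\label{rem:fact}
Consider a weakly coupled system with a cooperative, uniformly irreducible reaction matrix $\Pi$. Suppose that it has direct and adjoint stationary ground states $\varphi,\varphi^*$ which are Lipschitz and bounded above and below. The factorization of \cite[Section 4]{AH} then gives \eqref{eq}--\eqref{H3}, with $\kappa_{\a\b}=-\Pi_{\a\b}\varphi_\a^*\varphi_\b$. For smooth periodic coefficients such ground states exist and \eqref{H4} is automatic. In a random medium they exist, and are constant, when the flows are incompressible and the reactions conserve mass and have a deterministic equilibrium composition.
\end{remark}

\begin{remark}
Let $\rho=1$, and let $b$ be a smooth incompressible Gaussian field with nonzero mean and covariance $O(|y|^{-\gamma})$, where $1<\gamma<2$. Then
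$$
\operatorname{Var}(\zeta_r*b)\le Cr^{-d-1}\int_{|y'|\le Cr}(1+|y|)^{-\gamma}dy\le Cr^{-1-\gamma},
$$
so \eqref{H4} holds with $\delta=(\gamma-1)/2$. This covers the curl of the mollified planar Gaussian free field plus any nonzero constant.
\end{remark}

\section{Qualitative Analysis}\label{sec:qa}

For a grain $K$, let $K^+$ be the concentric ball whose radius is larger by $1/(3\Lambda)$. We extend a function $z$ from $\cF$ into $K$ by $\ext z=\bar z+\vartheta\,(z\circ\iota-\bar z)$. Here $\bar z$ is the mean of $z$ on $K^+\setminus K$, $\iota$ is the inversion in $\partial K$, and $\vartheta$ is a radial cutoff near $\partial K$. This extension takes convex combinations of the values of $z$. It is bounded from $L^p(K^+\setminus K)$ to $L^p(K^+)$, and the same bound holds for gradients. Unknowns defined in $\cF$ or $\cF^\ve$ are always identified with their extensions. The local trace and Poincar\'e inequalities give
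\begin{equation}\label{tp}
\int z^2d\sigma^\ve\le C\int(z^2+\ve^2|\nabla z|^2),\qquad\int z^2\le C\int z^2d\sigma^\ve+C\ve^2\int|\nabla z|^2 .
\end{equation}
The same inequalities hold, with $\ve=1$, for the means of stationary fields. For $z=(z_\a)$ put
$$
\tn z^2=\sum_\a\Big(\sup_{t\le T}\|z_\a(t)\|_{L^2(\R^d)}^2+\int_0^T\!\!\int|\nabla z_\a|^2+\frac1{\ve^2}\int_0^T\!\!\int|z_\a-z_1|^2\Big).
$$
By the Gagliardo--Nirenberg inequality, $\tn z$ controls the norm of $L^{2+4/d}((0,T)\times\R^d)$.

\begin{lemma}\label{lem:en}
Almost surely, for every $\ve$ and all $L^2$ data, \eqref{eq} has a unique solution in $C([0,T];L^2)\cap L^2((0,T);H^1)$. If $z$ is in this class and $\cP^\ve z\in L^2((0,T);H^1(\cF^\ve)')$, then, with $C$ independent of $\ve$,
\begin{equation}\label{energy}
\tn z^2\le C\|z(0)\|^2_{L^2(\cF^\ve)}+C\sup_{t\le T}\Big|\int_0^t(\cP^\ve z,z)\Big| .
\end{equation}
\end{lemma}

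\begin{proof}
By \eqref{H3} and the Borel--Cantelli lemma, $|b_\a(y)|\le C(\omega)(1+|y|)$. Test with $z\,\eta(x/R)$, where $\eta$ is a cutoff equal to one on $B_1$. The terms containing $\nabla\eta$ are at most $C(\ve,\omega)\int_0^T\int_{|x|>R}(|z|^2+|\nabla z|^2)$, and so vanish as $R\to\infty$. By \eqref{H3}, the convection and reaction terms add up to $\frac1{2\ve^2}\sum\int\kappa^\ve_{\a\b}(z_\a-z_\b)^2d\sigma^\ve$. The resulting energy identity, with \eqref{H1}, \eqref{H2} and \eqref{tp}, gives \eqref{energy} and uniqueness. Existence follows by solving Dirichlet problems in large balls and taking a weak limit.
\end{proof}

\section{Almost Lagrangian Coordinates}\label{sec:lag}

\begin{proposition}\label{prop:Z}
There are a smooth random map $g:\R^d\to\R^d$ and stationary vector fields $h_1,\dots,h_d$ with the following properties. The gradient $\nabla g$ is stationary with mean zero, and $\nabla g$ and $h_i$ have finite moments of all orders. The map $Z(s,y)=y-b^*s-g(y)$ satisfies
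\begin{equation}\label{Zeq}
(\rho\,\partial_s+b\cdot\nabla)Z_i=\div h_i .
\end{equation}
Almost surely, for $t\le T$ and $\ve\le1$, the rescaled map $Z^\ve(t,x)=\ve Z(t/\ve^2,x/\ve)$ satisfies
\begin{equation}\label{Zclose}
|Z^\ve(t,x+b^*t/\ve)-x|\le C(\omega)\,\ve^{\delta/2}(1+|x|).
\end{equation}
\end{proposition}

\begin{proof}
We must write $b_i-\rho b_i^*=b\cdot\nabla g_i+\div h_i$. Suppose first that $b^*\ne0$, and put $\bar b=\av b$ and $\tilde b=b-\bar b$.

\emph{Step 1: dyadic blocks.} The function $[k]=|k_1|^{1/2}+|k'|$ is subadditive. Choose an even $\theta\in C_c^\infty(\{[k]<2\})$ equal to one on $\{[k]\le1\}$. For $n\ge0$, let $P_n$ be the Fourier multiplier $\theta(4^nk_1,2^nk')$, and let $Q_n=P_n-P_{n+1}$. Any multiplier $m(4^nk_1,2^nk')$ with $m\in C_c^\infty$ is the convolution with a kernel of fixed $L^1$ norm. It is therefore bounded on stationary fields in $L^p(\Omega)$, uniformly in $n$.

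Let $\mathcal B^\nu$ be the set of stationary $f$ with all moments finite such that $\|P_nf\|_p\le C_p2^{-\nu n}$ for all $n$ and $p<\infty$. Since $\hat\zeta$ does not vanish near the origin, there is $n_0$ such that $P_n$ is the composition of a multiplier as above and the convolution with $\zeta_{2^{n-n_0}}$. Hence \eqref{H4} implies that $\tilde b$ and $b_i-\rho b^*_i$ belong to $\mathcal B^{1+\delta}$.

The operator $I_0=\nabla\Delta^{-1}(1-P_0)$ has an integrable kernel. Thus $(1-P_0)f=\div I_0f$, where $I_0f$ has the same moments as $f$. Likewise the skew matrix $S_{jl}=\Delta^{-1}(1-P_0)(\partial_j\tilde b_l-\partial_l\tilde b_j)$ has all moments, and $((1-P_0)\tilde b)\cdot\nabla u=\div(S\nabla u)$ for smooth $u$.

\emph{Step 2: one iteration.} Let $f\in\mathcal B^\nu$ with $\nu\ge1+\delta$, and define the stationary fields
$$
g^{(n)}=(\bar b\cdot\nabla-\Delta_{y'})^{-1}Q_nf .
$$
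The symbol $i\bar b\cdot k+|k'|^2$ is homogeneous of degree two for the dilations of Step 1, and vanishes only at the origin. Therefore
\begin{equation}\label{gn}
\|g^{(n)}\|_p+2^n\|\nabla_{y'}g^{(n)}\|_p+4^n\|\partial_1g^{(n)}\|_p\le C_p2^{(2-\nu)n}.
\end{equation}
We have $Q_nf=b\cdot\nabla g^{(n)}-\Delta_{y'}g^{(n)}-\tilde b\cdot\nabla g^{(n)}$. In the last term we split
$$
\tilde b=(1-P_0)\tilde b+\sum_{0\le l<n_-}Q_l\tilde b+P_{n_-}\tilde b,\qquad n_-=\max(n-3,0),
$$
and note that each piece is divergence free. Summing over $n$ gives
\begin{equation}\label{iter}
f=b\cdot\sum_n\nabla g^{(n)}+\div h+f',
\end{equation}
where
$$
h=I_0f-\sum_n\big(\nabla_{y'}g^{(n)}+S\nabla g^{(n)}+g^{(n)}P_{n_-}\tilde b\big),\qquad f'=-\sum_{l\ge0}Q_l\tilde b\cdot\sum_{n\ge l+4}\nabla g^{(n)} .
$$
By \eqref{gn} and H\"older's inequality, all these series converge in every $L^p(\Omega)$. In particular $\|g^{(n)}P_{n_-}\tilde b\|_p\le C_p2^{-2\delta n}$.

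The $l$-th term of $f'$ has norm at most $C_p2^{-(\nu+\delta)l}$. Its two factors have spectrum in $\{[k]\ge2^{-l-1}\}$ and $\{[k]\le2^{-l-3}\}$ respectively. Its own spectrum thus lies in $\{[k]>2^{-l-2}\}$, and it is annihilated by $P_n$ for $n\ge l+3$. It follows that $f'\in\mathcal B^{\nu+\delta}$.

\emph{Step 3: end of the iteration.} Start from $f=b_i-\rho b_i^*$ and apply \eqref{iter} to the successive remainders. After finitely many steps the remainder $f$ lies in $\mathcal B^\nu$ with $\nu>2$. Then $\sum g^{(n)}$ converges by \eqref{gn}, and $f$ is the divergence of the stationary field $I_0f+\sum(g^{(n)}\bar b-\nabla_{y'}g^{(n)})$. This proves \eqref{Zeq}, with $g_i$ the sum, over the earlier steps, of the functions $\sum_n(g^{(n)}-g^{(n)}(0))$. Its gradient has mean zero and compact spectrum, so $g_i$ is smooth.

\emph{Step 4: growth.} By \eqref{gn},
$$
\|g(y+z)-g(y)\|_p\le C_p\sum_{n\ge0}2^{(1-\delta)n}\min(1,2^{-n}[z])\le C_p[z]^{1-\delta}.
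$$
Kolmogorov's criterion, applied to $r^{\delta-1}g(r^2y_1,ry')$, gives $\|\sup_{[y]\le r}|g|\|_p\le C_pr^{1-\delta}$ for large $p$. By the Borel--Cantelli lemma along dyadic $r$, we obtain $|g(y)|\le C(\omega)(1+[y])^{1-\delta/2}$. Since $[x/\ve+b^*t/\ve^2]\le C(1+|x|)/\ve$, this proves \eqref{Zclose}.

If $b^*=0$, we use isotropic blocks and take $g=0$ and $h_i=I_0b_i+\sum\nabla\Delta^{-1}Q_nb_i$. The $n$-th term has norm at most $C_p2^{-\delta n}$.
\end{proof}

\section{Two-scale Compactness}\label{sec:2s}

We write $\phi^\flat(t,x)=\phi(t,x-b^*t/\ve)$, and $\iint$ for the integral over $(0,T)\times\R^d$. A sequence $z^\ve$ converges \emph{in the moving frame} if $z^\ve(t,x+b^*t/\ve)$ converges. A \emph{tube} is a set $\{|x-b^*t/\ve|\le M\}$ with $M$ independent of $\ve$. If $\phi\in C_c([0,T]\times\R^d)$, then by \eqref{Zclose} the function $\phi(t,Z^\ve)$ is supported in a tube for small $\ve$, and $\phi(t,Z^\ve)-\phi^\flat\to0$ uniformly.

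\begin{lemma}\label{lem:erg}
Let $a$ be an integrable stationary field, or a stationary measure of finite intensity. Almost surely, $\iint a^\ve\phi^\flat\to\av a\iint\phi$ for all $\phi\in C_c([0,T]\times\R^d)$.
\end{lemma}

\begin{proof}
The action $(s,y)\mapsto\tau_{y+b^*s}$ of $\R^{1+d}$ is ergodic. The pointwise ergodic theorem for increasing families of boxes \cite[Section 6.2]{Kr} applies to the parabolic dilates of any box with a corner at the origin. By additivity the claim holds for indicators of rational boxes, and by approximation it holds for $\phi$. A measure is first convolved with a fixed mollifier, which changes $\phi$ by $o(1)$ uniformly.
\end{proof}

\begin{lemma}\label{lem:av}
Let $a=a_0+a_1\sigma$ be stationary, where $a_1$ is bounded and $a_0\in L^q(\Omega)$ with $q=\frac{2d+4}{d+4}$. Almost surely the following holds. If $z^\ve$ is supported in a tube, is bounded in $L^{2+4/d}$, and satisfies $\ve\nabla z^\ve\to0$ in $L^2$, then $\iint(a^\ve-\av a)z^\ve\to0$.
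\end{lemma}

\begin{proof}
The exponent $q$ is conjugate to $2+4/d$. By Lemma \ref{lem:erg} we may therefore truncate $a_0$ and assume that it is bounded. By \eqref{tp}, for $\lambda>0$ the equation $\lambda w-\Delta w=a$ has a stationary solution with $w,\nabla w\in L^2(\Omega)$. The spectral theorem and ergodicity give $\|\lambda w-\av a\|_2\to0$ as $\lambda\to0$. Since $a^\ve=\lambda w^\ve-\ve\div(\nabla w)^\ve$, Lemma \ref{lem:erg} bounds the upper limit of $|\iint(a^\ve-\av a)z^\ve|$ by $C\|\lambda w-\av a\|_2$.
\end{proof}

\begin{lemma}\label{lem:cpt}
Almost surely the following holds. Let $z^\ve$ be bounded in $L^\infty L^2\cap L^2H^1$. Suppose that $t\mapsto\int\rho^\ve z^\ve\phi^\flat dx$ converges in $L^1(0,T)$ for each $\phi\in C_c^\infty(\R^d)$. Then $z^\ve$ converges in the moving frame in $L^2((0,T);L^2_{\rm loc})$. If $z$ is its limit, the above functions tend to $\bar\rho\int z\phi\,dx$.
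\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:av} to $z^\ve\phi^\flat$ multiplied by a suitable sign depending on $t$ and $\ve$. This shows that $\int(\rho^\ve-\bar\rho)z^\ve\phi^\flat dx\to0$ in $L^1(0,T)$. Hence $\int z^\ve\phi^\flat dx$ converges in $L^1(0,T)$ and, being bounded, in $L^2(0,T)$. So each Fourier coefficient on a cube converges in $L^2(0,T)$, and the $H^1$ bound controls the high modes.
\end{proof}

The last notion is needed only in Section \ref{sec:ms}. Let $\cC$ be the space of stationary functions which are bounded and Lipschitz, with deterministic bounds. Fix a countable family of fields in $L^2(\Omega)$, and a realization for which Lemma \ref{lem:erg} holds for them and for their pairwise products. We say that $z^\ve$ two-scale converges with drift to $z(t,x,\omega)$ if $\iint z^\ve f^\ve\phi^\flat\to\iint\av{zf}\phi$ for all $f$ in the family and all $\phi\in C_c$. We include in the family a subset of $\cC$ that is dense for the norm $\|f\|_4+\|\nabla f\|_4$, a dense set of divergence free fields, and the countably many other fields used below.

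The three standard compactness facts hold along subsequences.
\begin{enumerate}
\item[(a)] A bounded sequence in $L^2$ has a two-scale limit.
\item[(b)] If $z^\ve$ is bounded in $L^2H^1$, its limit $z$ does not depend on $\omega$. Moreover $\nabla z^\ve$ tends to $\nabla z+\nabla_y\psi$, where $\nabla_y\psi$ is a stationary gradient of mean zero.
\item[(c)] If $z^\ve$ and $\ve\nabla z^\ve$ are bounded in $L^2$, then $\ve\nabla z^\ve$ tends to $\nabla_yz$.
\end{enumerate}
The proofs in \cite{ZP} use only the ergodic theorem and integration by parts in $x$. They apply unchanged with Lemma \ref{lem:erg}.

\section{Homogenization Result}\label{sec:hom}

We begin with the solvability of the cell problem. Let $\cH$ be the space of $N$-tuples $\psi=\ext\psi$ of random $H^1_{\rm loc}$ functions, modulo a common constant, such that $\nabla\psi_\a$ and $\psi_\a-\psi_\b$ are stationary and square integrable, and $\av{\nabla\psi_\a}=0$. Put $\one=(1,\dots,1)$ and
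$$
\|\psi\|_\cH^2=\sum_\a\big(\|\nabla\psi_\a\|_2^2+\|\psi_\a-\psi_1\|_2^2\big),\qquad\cE(\psi,\chi)=\sum_\a\av{\Gamma_\a(\psi,\chi)},
$$
$$
\Gamma_\a(\psi,\chi)=\sum_\b D_{\a\b}\nabla\psi_\b\cdot\nabla\chi_\a+\frac12\sum_\b\kappa_{\a\b}(\psi_\a-\psi_\b)(\chi_\a-\chi_\b)\,\sigma .
$$
By \eqref{tp}, $\cE(\psi,\psi)$ is comparable to $\|\psi\|^2_\cH$ on the Hilbert space $\cH$. Every stationary gradient of mean zero is a limit of gradients of elements of $\cC$, so $\cC_0=\ext\,\cC^N$ is dense in $\cH$. The cell operator is
$$
(L\psi)_\a=b_\a\cdot\nabla\psi_\a-\sum_\b\div(D_{\a\b}\nabla\psi_\b)+\sum_\b\kappa_{\a\b}(\psi_\a-\psi_\b)\,\sigma ,
$$
and we set $(\cP\psi)_\a=\rho_\a\partial_s\psi_\a+(L\psi)_\a$. By \eqref{H3}, the adjoint $L^*$ has the same form, with coefficients $-b_\a$, $D_{\b\a}^T$ and $\kappa_{\b\a}$. It satisfies the same hypotheses.

For $\chi\in\cC^N$, let $[L\psi,\chi]$ be the mean of the weak form of $L\psi$ tested with $\chi$. It depends only on the values of $\chi$ in $\cF$. As usual, a stationary equation holds almost surely in the sense of distributions if and only if it holds in the mean against all such $\chi$. For $\chi\in\cC_0$, the formula $[L\chi,\psi]=[L^*\psi,\chi]$ shows that $L\chi\in\cH'$. We also have $[L\chi,\chi]=\cE(\chi,\chi)$.

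The operator $L$ is in general unbounded from $\cH$ to $\cH'$, so the Lax--Milgram lemma does not apply. The following Liouville property takes its place.

\begin{lemma}\label{lem:liou}
If $\psi\in\cH$ and either $L\psi=0$ or $L^*\psi=0$, then $\psi=0$ in $\cH$.
\end{lemma}

\begin{proof}
It suffices to treat $L$. Choose $0\le\eta_0\in C_c^\infty((0,1)\times B_2)$ equal to one on $[\frac13,\frac23]\times B_1$, and put $\eta(s,y)=\eta_0(s/r^2,Z(s,y)/r)$. By \eqref{Zclose}, for $r\ge r_0(\omega)$ the function $\eta(s,\cdot)$ is supported in $B_{3r}(b^*s)$. It equals one on $B_{r/2}(b^*s)$ when $\frac13\le s/r^2\le\frac23$. By \eqref{Zeq}, with summation over $i$,
\begin{equation}\label{etaeq}
\rho\,\partial_s\eta+b\cdot\nabla\eta=r^{-2}\rho\,\partial_t\eta_0+r^{-1}\partial_i\eta_0\,\div h_i .
\end{equation}
Let $\Theta(u)=r^2(1-\cos(u/r))$. For a constant $a$, write $\Theta_\a=\Theta(\psi_\a-a)$, and similarly $\Theta_\a'$ and $\Theta_\a''$. Put $\varpi=\min(1,\max_\a|\psi_\a-a|/r)$. On the interval spanned by the numbers $\psi_\a-a$ we have
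\begin{equation}\label{Th}
r^{-2}\Theta+r^{-1}|\Theta'|+|\Theta''-1|\le C\varpi .
\end{equation}
Fix $s$, set $F_\a=\sum_\b D_{\a\b}\nabla\psi_\b$, and test the equation with $\eta\Theta'_\a$. Using \eqref{H3} we obtain
\begin{multline*}
\sum_\a\int\eta\,\Theta_\a''F_\a\cdot\nabla\psi_\a+\sum_{\a,\b}\int\eta\,\kappa_{\a\b}\big(\Theta_\b-\Theta_\a-\Theta_\a'(\psi_\b-\psi_\a)\big)d\sigma\\
=\int\Theta_1\,b\cdot\nabla\eta+\sum_\a\int\big((\Theta_\a-\Theta_1)b_\a-\Theta_\a'F_\a\big)\cdot\nabla\eta .
\end{multline*}
Insert \eqref{etaeq}, integrate the term with $\div h_i$ by parts, and use \eqref{Th}. With $\Gamma=\sum_\a\Gamma_\a(\psi,\psi)\ge0$, this gives
\begin{equation}\label{cacc}
\int\eta\,d\Gamma\le-\int\rho\,\partial_s\eta\,\Theta(\psi_1-a)\,dy+C\int_{B_{3r}(b^*s)}\varpi\,dW .
\end{equation}
Here $W$ is the stationary measure
$$
W=\Big(1+|\nabla\psi|^2+|h|^2+\sum_\a(1+|b_\a|^2)|\nabla Z|^2\Big)dy+\sum_\a|\psi_\a-\psi_1|^2(dy+\sigma),
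$$
which has finite intensity.

Now take $a=\psi_1(z)$, multiply \eqref{cacc} by $\rho(z)\eta(s,z)$, and integrate in $z$ and $s$. Since $\Theta$ is even, the first term on the right contributes
$$
-\frac12\int_0^{r^2}\frac d{ds}\Big(\int\!\!\int\rho(y)\eta(s,y)\,\rho(z)\eta(s,z)\,\Theta(\psi_1(y)-\psi_1(z))\,dy\,dz\Big)ds=0 .
$$
Divide by $r^{2d+2}$. By Lemma \ref{lem:erg}, the lower limit of the left side is at least $c\,\cE(\psi,\psi)$ almost surely. By stationarity, the expectation of the remaining term is
$$
Cr^{-2d}\,\E\int_{B_{3r}}\int_{B_{3r}}\min\Big(1,\max_\a\frac{|\psi_\a(y)-\psi_1(z)|}r\Big)W(dy)\,dz .
$$
It remains to show that this tends to zero. Let $y\in Q$ and $z\in Q'$, where $Q,Q'$ are unit cubes, and let $\psi_Q$ be the mean of $\psi_1$ on $Q$. The differences $\psi_\a(y)-\psi_Q$ and $\psi_1(z)-\psi_{Q'}$ have laws which do not depend on the positions of the cubes. Let $\varrho$ be the spectral measure of $\nabla\psi_1$. It has no atom at the origin, by ergodicity and because $\av{\nabla\psi_1}=0$. Hence
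$$
\|\psi_Q-\psi_{Q'}\|_2^2\le C\int\min(r^2,|k|^{-2})\,\varrho(dk)=o(r^2).
$$
Finally, $W(Q)$ is integrable and has a fixed law. So the contribution of each pair $(Q,Q')$ tends to zero, uniformly over the $O(r^{2d})$ pairs. We conclude that $\cE(\psi,\psi)=0$.
\end{proof}

\begin{lemma}\label{lem:fred}
For each $\ell\in\cH'$ there is a unique $\chi\in\cH$ such that $[L\chi,\psi]=\ell(\psi)$ for all $\psi\in\cC_0$. It satisfies $\cE(\chi,\chi)=\ell(\chi)$. Moreover there are $\chi^n\in\cC_0$ with $\chi^n\to\chi$ in $\cH$ and $L\chi^n\to\ell$ in $\cH'$.
\end{lemma}

\begin{proof}
Any $\psi\in\cH$ which annihilates $L\cC_0$ solves $L^*\psi=0$, and so vanishes. Thus $L\cC_0$ is dense in $\cH'$. Choose $\chi^n\in\cC_0$ with $L\chi^n\to\ell$. Since $\|\psi\|_\cH\le C\|L\psi\|_{\cH'}$ on $\cC_0$, the sequence $\chi^n$ converges in $\cH$. Its limit solves the equation, and the identity $\cE(\chi^n,\chi^n)=[L\chi^n,\chi^n]$ passes to the limit. Uniqueness is Lemma \ref{lem:liou}.
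\end{proof}

For $\xi\in\R^d$, the cell problem is
\begin{equation}\label{cell}
(LX_\xi)_\a=\rho_\a\,b^*\cdot\xi,\qquad\ext\big(X_\xi-(\xi\cdot y)\one\big)\in\cH .
\end{equation}
Write $Z_\xi=\xi\cdot Z$ and $h_\xi=\sum\xi_ih_i$, and look for $X_\xi=Z_\xi(0,\cdot)\one+\chi_\xi$. The equation becomes $L\chi_\xi=-\cP(Z_\xi\one)$. By \eqref{Zeq}, its right side is the linear form
\begin{equation}\label{ell}
\ell_\xi(\psi)=\av{h_\xi\cdot\nabla\psi_1}-\sum_\a\av{(b_\a\cdot\nabla Z_\xi-\rho_\a b^*\cdot\xi)(\psi_\a-\psi_1)}-\cE(Z_\xi\one,\psi),
\end{equation}
which belongs to $\cH'$. Thus \eqref{cell} has a solution, unique in $\cF$ up to a common constant. The dispersion matrix is the symmetric matrix defined by
\begin{equation}\label{disp}
\cD\xi\cdot\xi=\cE(X_\xi,X_\xi).
\end{equation}
It is positive definite. Indeed $\nabla\ext X_{\xi,1}$ has mean $\xi$, so that $|\xi|^2\le C\av{1_\cF|\nabla X_{\xi,1}|^2}$.

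We can now state the main result.

\begin{theorem}\label{thm:hom}
Assume \eqref{H1}--\eqref{H4}. Almost surely the following holds. Let $v^\ve$ solve \eqref{eq}, with data bounded in $L^2(\cF^\ve)$ such that $\sum_\a\rho_\a^\ve v_\a^\ve(0)\rightharpoonup\bar\rho\,v^{in}$ weakly in $L^2(\R^d)$. Let $v$ solve
\begin{equation}\label{hom}
\bar\rho\,\partial_tv=\div(\cD\nabla v),\qquad v(0)=v^{in}.
\end{equation}
Then, for every $\a$,
$$
v_\a^\ve(t,x+b^*t/\ve)\to v(t,x)\quad\text{strongly in }L^2((0,T);L^2_{\rm loc}(\R^d)).
$$
If $v_\a^\ve(0)=v^{in}$ for every $\a$, then moreover
\begin{equation}\label{strong}
\sup_{t\le T}\|v_\a^\ve(t)-v(t,\cdot-b^*t/\ve)\|_{L^2(\cF^\ve)}\to0 .
\end{equation}
\end{theorem}

\begin{remark}
The proof uses no maximum principle. The rates $\kappa_{\a\b}$ may change sign, and the diffusion may couple the species.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
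We sum over repeated indices $i,j$. Only countably many stationary fields are used, so one null set serves for all data.

\emph{Step 1: approximate cell solutions.} Apply Lemma \ref{lem:fred} to \eqref{ell}, with $\xi$ the $i$-th basis vector, and let $\chi^{n,i}\in\cC_0$ be the approximations it provides. Fix $n$ and put $X_\a^i=Z_i+\chi_\a^{n,i}$. There are numbers $\gamma_n\to0$ such that the symmetric part of $\cE(X^i,X^j)$ is within $\gamma_n$ of $\cD$, and
$$
|[\cP X^i,\psi]|=|[\cP X^i,\ext\psi]|\le\gamma_n\|\psi\|_\cH\qquad(\psi\in\cC^N).
$$
By the Riesz theorem there are stationary fields $e^i_\a$ and $f^i_\a$ such that
\begin{equation}\label{res}
(\cP X^i)_\a=-\div e_\a^i+f_\a^i,\qquad\sum_\a f_\a^i=0,\qquad\|e_\a^i\|_2+\|f_\a^i\|_2\le C\gamma_n .
\end{equation}
The norms $\|\nabla X^i_\a\|_2$ and $\|X^i_\a-X^i_\b\|_2$ are bounded uniformly in $n$. For fixed $n$, the field $\nabla X^i_\a$ has all moments and $X^i_\a-X^i_\b$ is bounded.

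\emph{Step 2: an approximate solution.} Let $\phi\in C_c^\infty([0,T]\times\R^d)$. Let $w_\a$, $\phi_t^\a$, $\phi_i^\a$ and $\phi_{ij}^\a$ denote $\phi$ and its derivatives evaluated at $(t,\ve X_\a(t/\ve^2,x/\ve))$. By \eqref{Zclose}, these functions are supported in a tube and are uniformly close to $\phi^\flat$, $(\partial_t\phi)^\flat$, and so on. The chain rule, with Taylor's formula in the reaction term, gives
\begin{equation}\label{Pw}
(\cP^\ve w)_\a=\rho_\a^\ve\phi_t^\a-\phi_{ij}^\a\,\Gamma_\a(X^i,X^j)^\ve+\frac1\ve\phi_i^\a(\cP X^i)_\a^\ve+r^\ve_\a .
\end{equation}
The remainder is supported in a tube and has the form
$$
r_\a^\ve=-\sum_\b\div\big((\phi_i^\b-\phi_i^\a)(D_{\a\b}\nabla X_\b^i)^\ve\big)+O(\ve)\,\sigma^\ve .
$$
We test \eqref{Pw} on $(0,t)$ with $z$, where $\tn z\le1$ and both $t$ and $z$ may depend on $\ve$. Since $\phi_i^\b-\phi_i^\a=O(\ve)$, the remainder contributes $O(\ve)$. By \eqref{res}, the third term contributes, up to $O(\ve)$,
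\begin{multline*}
\sum_\a\int_0^t\!\!\int\phi_i^\a\Big((e_\a^i)^\ve\cdot\nabla z_\a+(f_\a^i)^\ve\frac{z_\a-z_1}\ve\Big)\\
+\sum_\a\int_0^t\!\!\int\Big((e_\a^i\cdot\nabla X_\a^j)^\ve\phi_{ij}^\a z_\a+\big(f_\a^i(X_\a^j-X_1^j)\big)^\ve\phi_{ij}^1z_1\Big).
\end{multline*}
By Lemma \ref{lem:erg}, the first sum is at most $C_\phi\gamma_n+o(1)$ in absolute value.

In the second sum, and in the first two terms of \eqref{Pw}, Lemma \ref{lem:av} allows us to replace each stationary coefficient by its mean. Its hypotheses hold because $\nabla X\in L^{d+2}(\Omega)$. Indeed $e\cdot\nabla X\in L^q(\Omega)$, and the gradients of $\phi_t^\a z_\a$ and $\phi_{ij}^\a z_\a$ are bounded in $L^2$. The means in the second sum are $O(\gamma_n)$. In the other two terms we may then replace $z_\a$ by $z_1$ and sum over $\a$. Altogether,
$$
\limsup_{\ve\to0}\ \sup_{t,\ \tn z\le1}\Big|\int_0^t(\cP^\ve w,z)\Big|\le C\|\bar\rho\,\partial_t\phi-\div(\cD\nabla\phi)\|_{L^2}+C_\phi\gamma_n .
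$$

\emph{Step 3: proof of \eqref{strong}.} Apply \eqref{energy} to $v^\ve-w$. Letting $\ve\to0$ and then $n\to\infty$, we find
$$
\limsup_{\ve\to0}\sup_{t\le T}\|v_\a^\ve-\phi^\flat\|_{L^2(\cF^\ve)}\le C\|v^{in}-\phi(0)\|_{L^2}+C\|\bar\rho\,\partial_t\phi-\div(\cD\nabla\phi)\|_{L^2}.
$$
Take for $\phi$ a cutoff of a spatial mollification of $v$. Both the right side and $\sup_t\|\phi-v\|_{L^2}$ can then be made arbitrarily small.

\emph{Step 4: general data.} Fix $t_0\le T$ and $\phi\in C_c^\infty(\R^d)$. Let $\tilde v^\ve$ solve the adjoint system backwards on $(0,t_0)$, with $\tilde v_\a^\ve(t_0)=\phi(\cdot-b^*t_0/\ve)$. Steps 1--3 apply to this problem, in the same moving frame and with the same map $Z$. They give \eqref{strong} for $\tilde v^\ve$, with some positive symmetric matrix $\cD^*$. The quantity $\sum_\a\int\rho_\a^\ve v_\a^\ve\tilde v_\a^\ve\,dx$ is constant in time, by the cutoff argument of Lemma \ref{lem:en}. Hence
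$$
\sum_\a\int\rho_\a^\ve v_\a^\ve(t_0)\,\phi(x-b^*t_0/\ve)\,dx\to\bar\rho\int v^*(t_0)\,\phi\,dx,
$$
where $v^*$ solves \eqref{hom} with $\cD^*$ in place of $\cD$. Comparison with \eqref{strong} shows that $\cD^*=\cD$. Since $\tn{v^\ve}\le C$, we have $v_\a^\ve-v_1^\ve\to0$ in $L^2$, and Lemma \ref{lem:cpt} concludes the proof.
\end{proof}

The exponent in \eqref{H4} cannot be improved.

\begin{proposition}\label{prop:sharp}
Let $N=1$, $\cF=\R^d$, $\rho=1$ and $D=I$. There is a bounded, smooth, incompressible, stationary ergodic field $b$ with $b^*\ne0$ and $\|\zeta_r*b-b^*\|_\infty=o(1/r)$, for which every solution with fixed $L^2$ data tends weakly to zero in the moving frame.
\end{proposition}

\begin{proof}
Let $s_n$ and $c_n$ be the sine and cosine of $2^{-n}y_2+\theta_n$. Here $(\theta_n)_{n\ge1}$ has the Haar distribution on the closure of $\{(2^{-n}y)_n:y\in\R\}$ in the infinite torus. Take
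$$
b=(1+w,0,\dots,0),\qquad w=\sum_{n\ge1}n^{-1/2}2^{-n}s_n .
$$
The rapid decay of $\hat\zeta$ gives $|\zeta_r*w|\le C/(r\sqrt{\log r})$ for $r\ge2$.

In the moving frame the equation is $\partial_tv^\ve+\ve^{-1}w^\ve\partial_1v^\ve=\Delta v^\ve$. Let $v$ be a weak limit point in $L^2H^1$. Test with $\ve s_n^\ve\phi$, integrate the convection term by parts in $x_1$, and apply Lemma \ref{lem:av}. This gives $c_n^\ve\partial_2v^\ve\rightharpoonup-\frac12n^{-1/2}\partial_1v$. Since $\av{c_nc_l}=\frac12\delta_{nl}$, Bessel's inequality yields
$$
\sum_n\frac1{2n}\|\partial_1v\|_{L^2}^2\le\liminf\|\partial_2v^\ve\|^2_{L^2}<\infty .
$$
Thus $\partial_1v=0$, and $v=0$ because $v\in L^2$.
\end{proof}

\section{The Maxwell--Stefan Equations}\label{sec:ms}

Let $\rho$ and $b$ satisfy the hypotheses of Section \ref{sec:model} for one species. The unknown is now a vector of molar fractions $c^\ve$ in the simplex $\{c\in[0,1]^N:\sum c_\a=1\}$, where $N\ge2$. We consider
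\begin{gather}
\rho^\ve\partial_tc^\ve+\frac1\ve b^\ve\cdot\nabla c^\ve+\div J^\ve+\frac1{\ve^2}\sum_{k=1}^{N-2}\kappa_k^\ve A_k(c^\ve)\,\nu_k=0,\qquad c^\ve(0)=c^{in},\label{ms1}\\
\nabla c_\a^\ve=-\sum_\b f_{\a\b}^\ve\,(c_\b^\ve J_\a^\ve-c_\a^\ve J_\b^\ve),\qquad\sum_\a J_\a^\ve=0\qquad\text{in }\cF^\ve .\label{ms2}
\end{gather}
The frictions $f_{\a\b}=f_{\b\a}$ and the rates $\kappa_k$ are stationary, with values in $[1/\Lambda,\Lambda]$ in $\cF$. The rates and the fluxes vanish on the grains. The reactions follow the law of mass action:
$$
A_k(c)=(c/c^*)^{\nu_k^+}-(c/c^*)^{\nu_k^-},\qquad\nu_k=\nu_k^+-\nu_k^- .
$$
Here $\nu_k^\pm$ are multi-indices and $c^*$ is a fixed point in the interior of the simplex.

We assume that the $\nu_k$ are linearly independent and orthogonal to $\one$. Their orthogonal complement is then spanned by $\one$ and a vector $\mu$ with $\min\mu_\a=0$ and $\max\mu_\a=1$. Thus the reactions leave exactly one nontrivial conserved quantity $m=\mu\cdot c$, as a scalar limit requires. We also assume that the $A_k$ have no common zero on the boundary of the simplex with $0<m<1$. An example is ${\rm H}_2+{\rm I}_2\rightleftharpoons2\,{\rm HI}$.

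For $m\in(0,1)$ there is then a unique equilibrium $\bc(m)$ with $\mu\cdot\bc(m)=m$. Its components are proportional to $c_\a^*e^{\theta\mu_\a}$ for some $\theta\in\R$, and
$$
\bc_\a'(m)=\varsigma^{-2}\bc_\a\,(\mu_\a-m),\qquad\varsigma^2=\sum_\a\bc_\a(\mu_\a-m)^2 .
$$

Let $c^{in}-c^*\in L^2$. By a \emph{family of entropy solutions} we mean weak solutions of \eqref{ms1}--\eqref{ms2}, with values in the simplex, such that uniformly in $\ve$
\begin{equation}\label{ent}
\sup_{t\le T}\int_{\cF^\ve}|c^\ve-c^*|^2+\int_0^T\!\!\int_{\cF^\ve}\Big(\sum_\a\frac{|J_\a^\ve|^2}{c_\a^\ve}+\frac1{\ve^2}\sum_kA_k(c^\ve)^2\Big)\le C .
\end{equation}
This is the bound given by the entropy inequality, that is, by testing with $\log(c_\a^\ve/c_\a^*)$. We do not discuss existence for fixed $\ve$ (see \cite{JS} for the method), and we assume neither uniqueness nor regularity.

\begin{theorem}\label{thm:ms}
There is a deterministic symmetric matrix $\cD(m)$, locally Lipschitz, bounded and uniformly positive definite on $(0,1)$, with the following property. Almost surely, every family of entropy solutions satisfies
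$$
c^\ve(t,x+b^*t/\ve)\to\bc(m(t,x))\quad\text{in }L^2((0,T);L^2_{\rm loc}(\R^d)).
$$
Here $m$ is the unique solution, with $0\le m\le1$ and $m-\mu\cdot c^*\in L^\infty L^2\cap L^2H^1$, of
\begin{equation}\label{mshom}
\bar\rho\,\partial_tm=\div(\cD(m)\nabla m),\qquad m(0)=\mu\cdot c^{in}.
\end{equation}
It satisfies $0<m<1$ for $t>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the cell problem.} Fix $m\in(0,1)$ and $c=\bc(m)$. Equip $\one^\perp$ with the product $(z,z')_c=\sum z_\a z_\a'/c_\a$. Then $(\bc',z)_c=\varsigma^{-2}\mu\cdot z$ and $|\bc'|_c=1/\varsigma$. Write \eqref{ms2} as $\nabla c=-\mathsf FJ$. The operator $\mathsf F$ is symmetric on $\one^\perp$, and
$$
(\mathsf Fz,z)_c=\frac12\sum_{\a,\b}f_{\a\b}c_\a c_\b\Big(\frac{z_\a}{c_\a}-\frac{z_\b}{c_\b}\Big)^2\in\big[\Lambda^{-1}|z|_c^2,\ \Lambda|z|_c^2\big].
$$
We also have $A_k'(c)z=(c/c^*)^{\nu_k^+}(\nu_k,z)_c$. Hence in $\cF$ the linearized reaction $\mathsf Kz=\sum\kappa_k(A_k'(c)z)\nu_k$ is symmetric and nonnegative, with kernel $\R\bc'$. Consider the problem
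\begin{equation}\label{mscell}
b\cdot\nabla X-\div(1_\cF\mathsf F^{-1}\nabla X)+\mathsf KX=\rho\,(b^*\cdot\xi)\,\bc',\qquad X=Z_\xi(0,\cdot)\,\bc'+\chi .
\end{equation}
Choose an orthonormal basis of $\one^\perp$, depending smoothly on $m$, in which all coordinates of $\bc'$ are equal. Up to a scalar factor, \eqref{mscell} is then the problem \eqref{cell} for $N-1$ species, with $\rho_\a=\rho$, $b_\a=b$ and $\kappa_{\a\b}=-\mathsf K_{\a\b}$. By Lemma \ref{lem:fred} it has a unique solution $\chi\in\cH$, and the energy identity reads
\begin{equation}\label{msid}
\cE(X,\chi)=\varsigma^{-2}\av{h_\xi\cdot\nabla(\mu\cdot\chi)} .
\end{equation}
Put $J=-1_\cF\mathsf F^{-1}\nabla X$, and define a matrix $\mathcal A(m)$ by
$$
(\mathcal A(m)\xi)_i=\av{h_i\cdot\nabla(\mu\cdot\chi)}-\av{(\mu\cdot J)\cdot\nabla Z_i}.
$$
Let $\cD(m)$ be its symmetric part. Adding $\cE(X,Z_\xi\bc')=-\varsigma^{-2}\av{(\mu\cdot J)\cdot\nabla Z_\xi}$ to \eqref{msid}, we get $\cD(m)\xi\cdot\xi=\varsigma^2\cE(X,X)$.

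Recall that $|\mu\cdot z|\le\varsigma|z|_c$. So \eqref{msid} gives $\varsigma^2\av{|\nabla\chi|_c^2}\le C|\xi|^2$, and $\mathcal A$ is bounded uniformly in $m$. Also $\cD\xi\cdot\xi\ge\Lambda^{-1}\av{1_\cF|\nabla(\mu\cdot X)|^2}\ge|\xi|^2/C$, as after \eqref{disp}. The convection term in \eqref{mscell} does not depend on $m$, and the other coefficients depend smoothly on it. Lemma \ref{lem:fred}, applied to the difference of two solutions, therefore shows that $\mathcal A$ is locally Lipschitz.

\emph{Step 2: compactness.} Let $m^\ve=\mu\cdot c^\ve$ and $\tilde m^\ve=m^\ve-\mu\cdot c^*$. By \eqref{ms2} and \eqref{ent}, $c^\ve-c^*$ is bounded in $L^\infty L^2\cap L^2H^1$. By \eqref{tp}, $\ve^{-1}A_k(c^\ve)$ is bounded in $L^2$, grains included. Test \eqref{ms1} with $\mu\,\phi(t,Z^\ve)$ and use \eqref{Zeq}. With $\phi$ and its derivatives evaluated at $(t,Z^\ve)$, we obtain
\begin{equation}\label{macro}
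\frac d{dt}\int\rho^\ve\tilde m^\ve\phi=\int\rho^\ve\tilde m^\ve\phi_t+\int\big((\mu\cdot J^\ve)\cdot(\nabla Z_i)^\ve-h_i^\ve\cdot\nabla m^\ve\big)\phi_i-\int\tilde m^\ve(h_i\cdot\nabla Z_j)^\ve\phi_{ij}.
\end{equation}
The fields $h^\ve$ and $(\nabla Z)^\ve$ are bounded in $L^4$ on tubes, so the right side is bounded in $L^{4/3}(0,T)$. By the Arzel\`a--Ascoli theorem and Lemma \ref{lem:cpt}, a subsequence of $m^\ve$ converges in the moving frame to some $m$, in $L^2_{\rm loc}$ and almost everywhere. We may also assume that $A_k(c^\ve)\to0$ almost everywhere in that frame. Hence $c^\ve\to\bc(m)$ almost everywhere on the set $\mathcal O=\{0<m<1\}$.

\emph{Step 3: the limit equation.} Let $\nabla c+\nabla_y\psi$, $J$ and $a_k$ be two-scale limits of $\nabla c^\ve$, $J^\ve$ and $\ve^{-1}A_k(c^\ve)$. On $\mathcal O$, continuous functions of $c^\ve$ converge strongly, and $\nabla c=\bc'(m)\nabla m$. So on $\mathcal O$ we have
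$$
J=-1_\cF\mathsf F^{-1}(\nabla c+\nabla_y\psi),\qquad\nabla_ya_k=A_k'(c)\nabla_y\psi ,
$$
where the second identity uses (c) and $A_k'(c)\bc'=0$. The forms $A_k'(c)$ are independent on $\one^\perp$. We can therefore choose the additive constants in $\psi$ so that $a_k=A_k'(c)\psi$. The component of $\psi$ orthogonal to $\bc'$ is then stationary and square integrable, so $\ext\psi\in\cH$. Testing \eqref{ms1} with $\ve f^\ve\phi^\flat$, for $f\in\cC^N$ in the countable family, gives
$$
b\cdot(\nabla c+\nabla_y\psi)-\rho\,b^*\cdot\nabla c+\div_yJ+\mathsf K\psi=0 .
$$
This is \eqref{mscell} with $\xi=\nabla m(t,x)$. By uniqueness, $\nabla c+\nabla_y\psi=\nabla X$ in $\cF$.

We now pass to the limit in \eqref{macro}. By \eqref{Zeq}, $\div h_i$ is a function which vanishes on the grains. So $\av{h_i\cdot\nabla u}=0$ for every square integrable stationary gradient $\nabla u$ which vanishes in $\cF$. On $\mathcal O$, the weak limit of $h_i^\ve\cdot\nabla m^\ve$ is therefore $\av{h_i\cdot\nabla(Z_\xi+\mu\cdot\chi)}$. To treat the complement of $\mathcal O$, note that in $\cF^\ve$
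$$
|\mu\cdot J^\ve|^2+|\nabla m^\ve|^2\le C\,m^\ve(1-m^\ve)\sum_\a|J_\a^\ve|^2/c_\a^\ve .
$$
Outside $\mathcal O$, the two-scale limits of $\mu\cdot J^\ve$ and $\nabla m^\ve$ thus vanish in $\cF$, and contribute nothing. There we also have $\nabla m=0$ almost everywhere.

The last term of \eqref{macro} tends to $\iint\av{h_i\cdot\nabla Z_\xi}\phi_i$, after an integration by parts. It cancels the term with $Z_\xi$ found above, and we obtain $\bar\rho\,\partial_tm=\div(\mathcal A(m)\nabla m)$ with the stated data. The right side equals $\partial_i\partial_j\int_0^m\mathcal A_{ij}$, so only the symmetric part of $\mathcal A$ contributes. This is \eqref{mshom}.

\emph{Step 4: uniqueness.} A solution of \eqref{mshom} solves a uniformly parabolic linear equation. By the De Giorgi--Nash--Moser theory, it is uniformly H\"older continuous for $t\ge t_0>0$, and so tends to $\mu\cdot c^*\in(0,1)$ at infinity. By the Harnack inequality it never takes the values $0$ and $1$ for $t>0$. For $t\ge t_0$ it thus stays in a compact subset of $(0,1)$, where $\cD$ is Lipschitz.

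Given two solutions $m_1,m_2$, test their difference with $\eta\,S_\lambda(m_1-m_2)$, where $\eta=e^{-\sqrt{1+|x|^2}}$ and $S_\lambda(u)=\max(-1,\min(1,u/\lambda))$. Apart from a term of good sign, the terms containing $S_\lambda'$ are bounded by
$$
C\iint_{\{0<|m_1-m_2|<\lambda\}}|\nabla m_2|\,|\nabla(m_1-m_2)|,
$$
which vanishes as $\lambda\to0$. In the limit, for $t\ge t_0$,
$$
\bar\rho\,\frac d{dt}\int\eta\,|m_1-m_2|\le\int\nabla^2\eta:\int_{\min(m_1,m_2)}^{\max(m_1,m_2)}\cD\le C\int\eta\,|m_1-m_2|,
$$
with $C$ independent of $t_0$. The solutions are continuous in time with values in $L^2_{\rm loc}$, so letting $t_0\to0$ gives $m_1=m_2$. Hence $\mathcal O$ has full measure and the whole family converges.
\end{proof}

\section{Adsorption in Random Porous Media}\label{sec:por}

We now assume that there are grains, and that the flow is produced by the medium itself under a constant force $f\ne0$:
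\begin{equation}\label{stokes}
-\Delta U+\nabla p=f,\quad\div U=0\quad\text{in }\cF,\qquad U=0\quad\text{on the grains}.
\end{equation}
More precisely, consider the stationary $H^1$ fields which are divergence free and vanish on the grains. Then $U$ is the unique such field with $\av{\nabla U:\nabla w}=f\cdot\av w$ for every such $w$. The solutes obey
\begin{equation}\label{ads}
\begin{cases}
\partial_tu_\a^\ve+\ve^{-1}U^\ve\cdot\nabla u_\a^\ve-d_\a\Delta u_\a^\ve=0&\text{in }(0,T)\times\cF^\ve,\\
-d_\a\nabla u_\a^\ve\cdot n=\ve^{-1}\sum_\b\Pi_{\a\b}u_\b^\ve&\text{on }(0,T)\times\partial\cF^\ve,
\end{cases}
\end{equation}
with data $u_\a^{in}\in L^2(\R^d)$. Here $d_\a>0$, and $\Pi$ is a constant irreducible matrix with $\Pi_{\a\b}\le0$ for $\a\ne\b$ and $\sum_\a\Pi_{\a\b}=0$. Let $\varphi$ be its positive null vector, normalized by $\sum\varphi_\a=1$.

We assume that the grains are weakly dependent in the following sense. There is a weight $\pi$, decaying faster than any power, such that for each integer $q\ge1$ and each bounded function $Y$ of the grains,
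\begin{equation}\label{mix}
\E|Y-\E Y|^{2q}\le C_q\int_1^\infty\E\Big(\int_{\R^d}\big(\operatorname{osc}_{B_l(x)}Y\big)^2dx\Big)^q\pi(l)\,dl .
\end{equation}
Here $\operatorname{osc}_BY$ is the essential oscillation of $Y$ over the configurations which agree with the given one outside $B$. Inequality \eqref{mix} follows from the multiscale variance inequality of Duerinckx and Gloria \cite{DG1}. It holds, for instance, for balls centred on the random parking process \cite{DG2}.

\begin{theorem}\label{thm:porous}
Let $d\ge2$ and $f\ne0$, and assume \eqref{mix}. Then $\rho=1_\cF$ and $b=U$ satisfy the hypotheses of Section \ref{sec:model}, and $b^*=\av U/\bar\rho$ is nonzero. Almost surely, the solutions of \eqref{ads} satisfy
$$
u_\a^\ve(t,x+b^*t/\ve)\to\varphi_\a\,v(t,x)\quad\text{in }L^2((0,T);L^2_{\rm loc}(\R^d)),
$$
where $v$ solves \eqref{hom} with $v^{in}=\sum_\a u_\a^{in}$. Theorem \ref{thm:ms} also holds for this flow.
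\end{theorem}

\begin{proof}
The functions $u_\a^\ve/\varphi_\a$ solve \eqref{eq} with
$$
\rho_\a=\varphi_\a1_\cF,\qquad b_\a=\varphi_\a U,\qquad D_{\a\b}=\delta_{\a\b}d_\a\varphi_\a1_\cF I,\qquad\kappa_{\a\b}=-\Pi_{\a\b}\varphi_\b .
$$
The assumptions on $\Pi$ give \eqref{H2} and the identity in \eqref{H3}. Lemma \ref{lem:stokes} below gives the moment bound in \eqref{H3}, and $b^*\ne0$. The function $\zeta_r$ is supported in a ball of radius $Cr^2$, and $\|\zeta_r\|_{L^2}\le Cr^{-3/2}$. The same lemma, with $\theta=1/8$, thus gives \eqref{H4} with $\delta=1/4$. Now apply Theorems \ref{thm:hom} and \ref{thm:ms}.
\end{proof}

It remains to prove the estimate on the flow.

\begin{lemma}\label{lem:stokes}
Assume \eqref{mix}. Then $f\cdot\av U>0$, and $\|U\|_{L^\infty(B_1)}$ has finite moments of all orders. For $\theta>0$, $q<\infty$, $R\ge1$ and every deterministic $G\in L^2$ supported in $B_R$,
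$$
\Big\|\int G\,(U-\av U)\Big\|_q+\Big\|\int G\,(1_\cF-\bar\rho)\Big\|_q\le C_{q,\theta}\,R^\theta\|G\|_{L^2}.
$$
\end{lemma}

\begin{proof}
The bound for $1_\cF$ is immediate from \eqref{mix}. By linearity we may assume $|f|=1$.

\emph{Step 1: penalization.} For $0<\lambda\le1$ put
$$
a(u,w)=\int\nabla u:\nabla w+\lambda^{-1}\div u\,\div w,\qquad Vu=(u,\nabla u,\lambda^{-1/2}\div u).
$$
Constants do not depend on $\lambda$ unless indicated. Every ball of radius $\Lambda$ contains a grain. By the Poincar\'e inequality on such balls, $a(u,u)$ is comparable to $\int|Vu|^2$ on $H_0^1(\cF)^d$. Coercivity persists with weights $e^{\pm c\sqrt\lambda|y-x|}$ for small $c$.

Hence the problem $a(u,w)=\int f\cdot w$, for compactly supported $w\in H_0^1(\cF)^d$, has a unique solution of polynomial growth vanishing on the grains. It satisfies $\int_{B_1(x)}|Vu|^2\le C_\lambda$. It is stationary by uniqueness, and $\av{|Vu|^2}\le C$. As $\lambda\to0$, it converges weakly to $U$ in the stationary $H^1$ space. We put $p=-\lambda^{-1}\div u$.

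\emph{Step 2: restriction and pressure.} We use Tartar's restriction operator \cite{Ta}. Set $\mathsf Tw=0$ on each grain $K$, and $\mathsf Tw=w$ outside the balls $K^+$. In the shell $K^+\setminus K$, let $\mathsf Tw-w$ solve the Stokes system with constant divergence and with boundary values $-w$ on $\partial K$ and $0$ on $\partial K^+$. The constant is $|K^+\setminus K|^{-1}\int_K\div w$. Consequently
\begin{equation}\label{restr}
\int_{K^+}|V(\mathsf Tw-w)|^2\le C\int_K|Vw|^2,
\end{equation}
and $\div\mathsf Tw=\div w$ whenever $\div w$ vanishes on the grains.

The field $\mathsf Tf-f$ is divergence free and belongs to $H^1_0(K^+)$ for each grain, so it has integral zero on each $K^+$. Thus $\av{\mathsf Tf}=f$. Testing \eqref{stokes} with $\mathsf Tf$ shows that $U\ne0$, whence $f\cdot\av U=\av{|\nabla U|^2}>0$.

Let $O$ be a ball, a cube, or an annulus of fixed shape, of size $R\ge R_0(\Lambda)$. Let $p_O$ be the mean of $p$ on $O\cap\cF$. Solve $\div w=(p-p_O)1_\cF$ in $H_0^1(O)^d$ with the Bogovskii operator \cite{Ga}, and test the equation with $\mathsf Tw$. This gives
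\begin{equation}\label{press}
\int_{O\cap\cF}|p-p_O|^2\le CR^2\int_{O+B_3}(|f|^2+|\nabla u|^2).
\end{equation}

\emph{Step 3: hole filling.} Let $\eta$ be a cutoff between $B_{2R}$ and $B_{3R}$, and test with $\eta u$. For any constant $p_0$ we have $p_0\int u\cdot\nabla\eta=\lambda p_0\int\eta p$. By Young's inequality,
\begin{equation}\label{caccS}
\frac1C\int_{B_R}|Vu|^2\le\int\eta|f||u|+\int|\nabla\eta||u||\nabla u|+\Big|\int(p-p_0)\,u\cdot\nabla\eta\Big|+\lambda p_0^2R^d .
\end{equation}
Take $p_0=p_O$ with $O=B_{3R}\setminus B_{2R}$, and put $H(R)=\int_{B_R}(|f|^2+|Vu|^2)$. Then $\lambda p_0^2R^d\le C\int_O|Vu|^2$, and \eqref{press} yields $H(R)\le C(H(4R)-H(R))$. Hence there is $\gamma>0$ such that
\begin{equation}\label{hole}
H(R)\le C(R/R')^\gamma H(R')\qquad(R_0\le R\le R').
\end{equation}
This argument is local, and it also applies with $f=0$.

For $G\in L^2$, let $v\in H^1_0(\cF)^d$ solve $a(v,w)=\int G\cdot Vw$ for all $w$. The map $G\mapsto Vv$ is bounded and symmetric on $L^2$. By \eqref{hole}, its squared norm from $L^2(\R^d\setminus B_{R'})$ to $L^2(B_R)$ is at most $C(R/R')^\gamma$. By symmetry, the same holds with the two sets exchanged. So if $G$ is supported in $B_R$,
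\begin{equation}\label{weight}
\int(1+|y|/R)^{\gamma/2}\,(|G|^2+|Vv|^2)\,dy\le C\|G\|_{L^2}^2 .
\end{equation}

\emph{Step 4: sensitivity.} Let $Y=\int G\cdot Vu$. Change the grains in $B_l(x)$, mark the new objects with a prime, and put $O=B_{l+3}(x)$. For compactly supported $w\in H^1_0(\cF)^d$, we test the equation of $u'$ with $\mathsf T'w$ and find
$$
a(\mathsf Tu'-u,w)=a(\mathsf Tu'-u',w)+a(u',w-\mathsf T'w)+\int f\cdot(\mathsf T'w-w).
$$
The fields $\mathsf Tu'-u'$ and $\mathsf T'w-w$ are supported in $O$. By \eqref{restr}, the square of the right side is at most $C\int_O(1+|Vu'|^2)\int_O|Vw|^2$.

By the uniqueness in Step 1, $\mathsf Tu'-u$ therefore has finite energy, and $\int|V(u'-u)|^2\le C\int_O(1+|Vu'|^2)$. Exchanging the two configurations gives $\int_O|Vu'|^2\le C\int_O(1+|Vu|^2)$. Since $Y'-Y=\int G\cdot V(u'-\mathsf Tu')+a(v,\mathsf Tu'-u)$, we conclude that
$$
\big(\operatorname{osc}_{B_l(x)}Y\big)^2\le C\int_O(|G|^2+|Vv|^2)\int_O(1+|Vu|^2).
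$$
Integrate in $x$ and use \eqref{weight}:
$$
\int\big(\operatorname{osc}_{B_l(x)}Y\big)^2dx\le Cl^d\|G\|^2_{L^2}\sup_{z\in\mathbb Z^d}(1+|z|/R)^{-\gamma/2}\int_{B_{Cl}(z)}(1+|Vu|^2).
$$
Let $M_q=\|\int_{B_1}(1+|Vu|^2)\|_q$, which is finite by Step 1. Bound the $q$-th power of the supremum by the sum over $z$, and apply \eqref{mix}. For integers $q>2d/\gamma$ we obtain
\begin{equation}\label{conc}
\|Y-\E Y\|_{2q}^2\le C_q\,R^{d/q}M_q\,\|G\|_{L^2}^2 .
\end{equation}

\emph{Step 5: a uniform bound on $M_q$.} Return to \eqref{caccS}, now with $p_0=p_{B_{4R}}$. Fix a small $\vartheta>0$, let $R\ge R_0/\vartheta$, and cover $B_{3R}$ by disjoint cubes $Q$ of side $\vartheta R$. On each cube write $p-p_0=(p-p_Q)+(p_Q-p_0)$. By \eqref{press},
$$
\Big|\int(p-p_0)\,u\cdot\nabla\eta\Big|\le C\vartheta H(5R)+CH(5R)^{1/2}\Big(\sum_Q|Q|\,\Big|\fint_Qu\cdot R\nabla\eta\Big|^2\Big)^{1/2}.
$$
Moreover $\lambda p_0^2\le C|\fint_{B_{4R}}\lambda^{-1/2}\div u|^2$. It follows that
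$$
R^{-d}H(R)\le C\vartheta R^{-d}H(5R)+C_\vartheta\Big(1+\sum_{j\le C_\vartheta}Y_j^2\Big).
$$
Here $Y_j=\int G_j\cdot Vu$, where the $G_j$ are deterministic, supported in $B_{4R}$, and bounded by $C_\vartheta R^{-d}$. In particular $|\E Y_j|\le C_\vartheta$.

By stationarity $\|H(5R)\|_q\le C\|H(R)\|_q$, so the first term on the right can be absorbed when $\vartheta$ is small. Then \eqref{hole} and \eqref{conc} give
$$
M_q\le CR^{-\gamma}\|H(R)\|_q\le C_qR^{d-\gamma}+C_qR^{d/q-\gamma}M_q .
$$
For large $R$ the last term is absorbed. Thus $M_q\le C_q$, uniformly in $\lambda$.

This bound and \eqref{conc} pass to the weak limit $\lambda\to0$. Taking $q$ large gives the stated estimate. Finally, the local regularity of the Stokes system \cite{Ga} gives $\|U\|_{L^\infty(B_1)}\le C(1+\|U\|_{H^1(B_5)})$, and the right side has all moments.
\end{proof}

\end{document}
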